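# Lexicographic Semigroupoids of Finite Partial Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lexicographic products of arbitrary finite partial orders, indexed by arbitrary countable linear orders, are classified as topological binary relations. The main invariant is a linear order whose points carry noncommutative analogues of pairs of generalised integers. The associated triangular limit algebras are thereby classified up to isometric isomorphism.

&nbsp;

Attach a finite partially ordered set to each point of a countable linear order and form the Cartesian product. Two points which differ in finitely many coordinates can be compared at the first coordinate where they differ. This gives a topological partial order, the lexicographic semigroupoid. It is the spectrum of a triangular subalgebra of a UHF C\*-algebra.

Power [12] classified these semigroupoids when the factors are chains. He divides the index set into intervals of points at finite distance from each other, and labels each interval by a pair of generalised integers. The index set $\mathbb Z$ gives the alternation algebras, for which see Hopenwasser and Power [7], Poon [10], and Donsig and Hopenwasser [4]. Power also remarked that his methods apply to connected partial orders, and gave the classification for the index set $\mathbb Q$, where factors cannot be regrouped. Peters and Poon [9] later extended the construction to subalgebras of direct sums of matrix algebras. Donsig, Hudson and Katsoulis [5] showed that for chains Power's invariant is complete for algebraic isomorphism. We know of no earlier classification for general factors over general index sets.

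Here we give such a classification, with no hypothesis on the factors or on the index set. The idea of condensing the index set is Power's, but two new difficulties arise. Finite posets have factorisations which are neither commutative nor unique, and antichain factors can move through their neighbours. In place of closed orbits and invariant measures we use a four-point test and counting in finite posets.

Section 1 fixes notation and section 2 treats finite products. In section 3 we classify the semigroupoid together with its ambient equivalence relation (Theorem 3.1). For connected factors this is already the classification of the semigroupoid. In section 4 we classify the semigroupoid alone in all cases (Theorem 4.1). The last section gives the consequences for operator algebras.

## 1. Preliminaries

For distinct points $x,y$ of a poset let $c(x,y)$ be whichever of $<$, $>$ and $\parallel$ (incomparable) relates them. Connectedness refers to the comparability graph, and a point is *isolated* if it is comparable with no other. A poset is an *ordinal sum* if it splits into two nonempty parts, one wholly below the other. Its *summands* are the pieces of the finest such splitting. We write $C_n$ and $A_n$ for the chain and the antichain with $n$ points, and $+$ for disjoint union. The product $HT$ is $H\times T$ ordered lexicographically, with the first coordinate dominant.

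A *word* is a family $P=(P_w)_{w\in\Omega}$ of finite posets, its *letters*, each with at least two points, indexed by a countable linear order. Put $X_P=\prod_w P_w$, and let $\tilde R_P$ consist of the pairs which differ in finitely many coordinates. A *substitution* is a map which is defined on a clopen set where certain finitely many coordinates are constant, and which replaces these constants by others. The graphs of substitutions form a base for the topology of $\tilde R_P$.

For an off-diagonal pair in $\tilde R_P$ let $\ell(x,y)$ be the first index of disagreement. The semigroupoid $R_P\subseteq\tilde R_P$ consists of the diagonal and the pairs with $x_w<y_w$ at $w=\ell(x,y)$. Thus each $\tilde R_P$-class is a poset.

For $I\subseteq\Omega$ we write $P_I$ for the subword, or for its product when $I$ is finite. We write $E_I$ for the set of pairs in $\tilde R_P$ which agree off $I$. Notation such as $P_{>w}$, $X_{>w}$ and $E_{\ge w}$ refers to the evident final segments.

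An *isomorphism* $R_P\to R_Q$ is a homeomorphism $X_P\to X_Q$ which induces a homeomorphism of $R_P$ onto $R_Q$. It is *strong* if it also induces one of $\tilde R_P$ onto $\tilde R_Q$. We use three elementary facts.

* Let $\hat R_P$ be the equivalence relation generated by $R_P$. It is open in $\tilde R_P$, and any isomorphism preserves it, with its topology. It contains $(x,y)\in\tilde R_P$ whenever $x,y$ agree before some $w$ and $x_w,y_w$ lie in one nontrivial component of $P_w$. So $\hat R_P=\tilde R_P$ if $P$ has a connected first letter, or if $\Omega$ has no first element and letters without isolated points occur coinitially. Isomorphisms between such words are strong. This covers all words with connected letters.

* If $\Omega$ and $\Lambda$ are partitioned into intervals indexed by the same linear order, then a product of strong isomorphisms of corresponding subwords is a strong isomorphism. If there is a first interval and the map used there is merely an isomorphism, the product is an isomorphism.

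* Up to strong isomorphism, a word of antichains is determined by the generalised integer $r=\prod|P_w|$ (see [12, section 1]). We denote it by $A_r$.

Let $g$ be a substitution with domain $U$, other than an identity map. Then $w=\ell(z,gz)$ and $\gamma=c(z,gz)$ are constant on $U$. For distinct equivalent $z,z'\in U$,

$$
\bigl(c(z,gz'),\,c(z',gz)\bigr)=
\begin{cases}(\gamma,\gamma)&\text{if }\ell(z,z')>w,\\ \bigl(c(z,z'),\,c(z',z)\bigr)&\text{if }\ell(z,z')<w.\end{cases}\tag{1}
$$

The two outcomes differ unless both $\gamma$ and $c(z,z')$ are $\parallel$. This is the four-point test.

A nonempty subset $M$ of a poset is a *module* if $c(x,\cdot)$ is constant on $M$ for each $x\notin M$. For example, the classes of $E_I$ are modules when $I$ is a final segment. Two sets *overlap* if they meet and neither contains the other. The next lemma belongs to Gallai's theory [6].

**Lemma 1.1.** *(a) If the modules $M,N$ overlap then $M\cup N$ is a module, and $c(a,b)=c(a,b')=c(b,b')$ takes a single value for $a\in M\setminus N$, $b\in M\cap N$, $b'\in N\setminus M$. In particular $M$, $N$ and $M\cup N$ are all disconnected or are all ordinal sums.*

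*(b) A finite poset $W$ has a linear extension in which every connected module is an interval.*

*Proof.* Part (a) is immediate from the definition. For (b), partition $W$ into components if it is disconnected, into summands if it is an ordinal sum, and otherwise into maximal proper modules, which are then disjoint by (a). Order the parts by a linear extension of the quotient, and order each part by induction. A proper connected module either lies in one part or, by (a), is a union of consecutive summands. □

**Lemma 1.2.** *Suppose that $P_w$ is not an antichain. If an equivalence relation $E\subseteq\tilde R_P$ contains $E_{\{w\}}$ and its classes are modules, then $E\supseteq E_{\ge w}$.*

*Proof.* Take $a<b$ in $P_w$ and $(x,y)\in E_{>w}$. Write $x^a$ for $x$ with its $w$th coordinate reset to $a$. The class of $x$ contains $x^a,x^b$ and that of $y$ contains $y^a,y^b$. Since $x^a<y^b$ and $y^a<x^b$, these classes cannot be disjoint modules. So $E$ contains $E_{>w}$ as well as $E_{\{w\}}$. □

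## 2. Finite products

A finite poset with at least two points is *irreducible* if it is not a product of two such posets. We have the identities

$$C_pC_q\cong C_qC_p,\tag{2}$$

$$A_p\,(A_m+DA_p)\cong(A_m+A_pD)\,A_p.\tag{3}$$

In (3) we take $p$ prime, $p\nmid m$, and $D$ without isolated points. The case of empty $D$ says that antichains commute.

Cancellation and factorisation for finite relations were developed by Chang and Morel [2], Chang [1], and Dörfler and Imrich [3]. We claim no novelty for Lemma 2.1 or Proposition 2.2, and prove them in the form we need.

**Lemma 2.1.** *Let $W\cong HT\cong H'T'$ be finite, with $n=|T|\ge n'=|T'|$.*

*(a) If $n'$ divides $n$ then $T\cong BT'$ for some $B$. If $n=n'$ then $T\cong T'$ and $H\cong H'$. In particular both cancellation laws hold.*

*(b) If $T,T'$ are irreducible and $n>n'$, then $H\cong KT'$ and $H'\cong KT^*$ for some $K$, where $T^*$ is irreducible and $T'T\cong T^*T'$ is an instance of (2) or (3).*

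*Proof.* The two factorisations partition $W$ into modules, which we call $T$-tiles and $T'$-tiles. If no tiles overlap, the second partition refines the first. Then (a) holds and the hypothesis of (b) fails. So assume there is an overlap. Then $T$ and $T'$ are both ordinal sums or both disconnected. Call their summands or components, respectively, *parts*.

By Lemma 1.1 a part overlaps no tile. So a part $L$ of a $T$-tile $M$ is either *large*, meaning a union of $T'$-tiles, or *small*, meaning properly contained in a $T'$-tile $N$. Its size decides which. A small part $L$ is a part of $N$, since the part of $N$ containing $L$ has fewer than $n$ points and so lies in $M$. Thus the small parts are exactly the parts of a certain nonempty family of $T'$-tiles.

*Ordinal sums.* In the linear extension of Lemma 1.1 the tiles are the consecutive intervals of lengths $n$ and $n'$. The overlap shows that $n'\nmid n$ and $|H|\ge2$, so only (b) is in question.

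If $T$ had a large part, preceded in $T$ by $s$ points, then $n'$ would divide both $s$ and $n+s$. So all parts are small. Reading the parts of $W$ in order, we see that the sequences of summands of $T$ and $T'$ have a common power. Hence they are powers of one sequence. Thus $T\cong C_aS$ and $T'\cong C_bS$ with $a>b>1$. By irreducibility $S$ is a point and $a,b$ are primes.

The modules of $W$ which are maximal subject to being chains partition $W$, and their sizes are divisible by $a$ and $b$. So $W\cong KC_{ab}$. This gives (b) by cancellation, the proof of which is completed below.

*Disconnected tiles.* Let $S$ be the union of the small parts of $T$. Then $A_{|H|}S\cong A_lT'$ for some $l$. Comparing multiplicities of components gives

$$T'\cong A_qS_0,\qquad T\cong A_mS_0+DT',\qquad \gcd(m,q)=1.$$

Here $DT'$ is the union of the large parts, and $D$ has no isolated point. If $n'\mid n$ then $q\mid m$, so $q=1$ and $T\cong(A_m+D)T'$.

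If $n=n'$ then $T\cong T'$ and the two partitions have the same parts. Call two parts siblings if they are equal or their union is a disconnected module. By Lemma 1.1 this is an equivalence relation, and each tile lies in one sibling class. Any permutation of isomorphic siblings is induced by an automorphism of $W$. So some automorphism carries one partition to the other, and $H\cong H'$. This proves (a).

In (b), irreducibility forces $q>1$. So $S_0$ is a point, $q=p$ is prime, and $T\cong A_m+DA_p$ with $p\nmid m$. The maximal antichain modules of a poset partition it, and in $W\cong H'A_p$ their sizes are divisible by $p$. If $Y$ is one in $H$, then $Y\times A_m$ is one in $HT$. Thus $p$ divides $|Y|$, and so $H\cong KA_p$. Put $T^*=A_m+A_pD$. Then $H'\cong KT^*$ by (3) and cancellation.

It remains to show that $T^*$ is irreducible. Suppose $T^*\cong T_1T_2$, and write $T_i=A_{m_i}+D_i$ where $D_i$ has no isolated point. Then $m=m_1m_2$ and

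$$A_pD\cong A_{m_1}D_2+D_1T_2 .$$

Components of the first term on the right have at most $|T_2|$ points, and those of the second have more. Since $p\nmid m_1$, every component type of $D_1$ and of $D_2$ has multiplicity divisible by $p$. So (3) gives $T_iA_p\cong A_p\tilde T_i$ for some $\tilde T_i$ of the same size as $T_i$. Then $A_pT\cong T^*A_p\cong A_p\tilde T_1\tilde T_2$. Hence $T\cong\tilde T_1\tilde T_2$, and one of the $T_i$ is a point. □

**Proposition 2.2.** *Any two factorisations of a finite poset into irreducibles are connected by applications of (2) and (3) to adjacent irreducible factors.*

*Proof.* Use induction on the size, and apply Lemma 2.1 to the two last factors. □

We now admit infinite antichains. An *expression* is a formal product

$$A_{r_0}U_1A_{r_1}\cdots U_kA_{r_k}\qquad(k\ge0),$$

where the $r_j$ are generalised integers, possibly finite, and the $U_j$ are irreducible posets other than antichains. Expressions are concatenated using $A_rA_s=A_{rs}$. There are two kinds of *move*:

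* interchange two chains $U_j,U_{j+1}$ when $r_j=1$;
* replace $A_{pr}UA_s$ by $A_rU^*A_{ps}$, or conversely, where $A_pU\cong U^*A_p$ is an instance of (3).

Let $\mathcal M$ be the monoid of expressions modulo moves. By Proposition 2.2 each finite poset determines an element of $\mathcal M$, multiplicatively. Each element of $\mathcal M$ determines a word up to strong isomorphism.

Give the generalised integers the compact topology of $\prod_p\{0,1,\dots,\infty\}$. Write $B_n\to B$ in $\mathcal M$ if, for large $n$, the $B_n$ and $B$ have expressions with the same $U_1,\dots,U_k$ and with converging $r_j$. Products of convergent sequences converge to the product of the limits.

**Lemma 2.3.** *Limits in $\mathcal M$ are unique. If $B_nB_n'$ converges then $(B_n)$ has a convergent subsequence.*

*Proof.* Moves preserve $|U_1|\cdots|U_k|$, and only finitely many sequences $(U_j)$ have this product below a given bound. The second assertion follows by compactness.

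Let $\kappa_j$ be the number of nontrivial components of $U_j$, with $\kappa_0=\kappa_{k+1}=1$. Moves preserve each $r_j\kappa_{j+1}/\kappa_j$. So within an equivalence class an expression is determined by its $U_j$. Equivalent expressions are therefore joined by a number of moves bounded in terms of $|U_1|\cdots|U_k|$.

Suppose that $B_n$ has two convergent sequences of expressions. Along a subsequence they are joined by the same moves on the same posets. The condition for making a move is closed and its effect is continuous. So these moves also join the limits. □

## 3. Countable linear orderings

Call an index $w$ *active* if $P_w$ is not an antichain. Call an interval, or a word, *short* if it has finitely many active indices. Two indices lie in the same *block* if the interval between them is short. The blocks are intervals and so are linearly ordered. A block is *left short* if it has a nonempty short initial segment, and *right short* is defined similarly.

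A short interval $I$ has a value $[P_I]\in\mathcal M$. It is obtained by factorising the active letters and replacing each run of antichains by its $A_r$.

Two words $P,Q$, each consisting of one block, are *interlaced* if their index sets have partitions into consecutive short intervals $(\Omega_i)_{i\in\mathbb Z}$ and $(\Lambda_i)_{i\in\mathbb Z}$, possibly empty, and there are $B_k\in\mathcal M$ with

$$[P_{\Omega_i}]=B_{2i}B_{2i+1},\qquad [Q_{\Lambda_i}]=B_{2i+1}B_{2i+2}\qquad(i\in\mathbb Z).$$

**Theorem 3.1.** *Two words $P,Q$ are strongly isomorphic if and only if there is an order isomorphism $\pi$ from the blocks of $P$ onto those of $Q$ such that $P_\beta$ and $Q_{\pi(\beta)}$ are interlaced for every block $\beta$. If all letters are connected, the same condition is necessary and sufficient for $R_P\cong R_Q$.*

The condition is sufficient, because interlaced words are both strongly isomorphic to the word $\cdots B_{-1}B_0B_1\cdots$. The second sentence of the theorem follows from the first, by section 1.

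To prove necessity, use the strong isomorphism to identify the two spaces and their relations. We then have one space $X$ with two systems of coordinates, indexed by disjoint orders $\Omega$ and $\Lambda$. Let $\ell$ and $\ell'$ be the corresponding first-disagreement functions.

Every equivalent pair lies on the graph of a *common* substitution, that is, a map which is a substitution in both systems. Such a map preserves $\ell$, $\ell'$ and $c$ on pairs of points in its domain. Compactness gives the following, and its analogue with the orders exchanged.

> (C) For finite $F\subseteq\Omega$ and all large finite $G\subseteq\Lambda$, the coordinates $x_F$ are functions of $x_G$. Moreover, resetting $x_F$ to prescribed values changes no $\Lambda$-coordinate outside $G$, and changes $x_G$ in a way depending only on $x_G$. In particular $E_F\subseteq E_G$.

**Lemma 3.2.** *(a) For each off-diagonal pair $e$ there is a finite $F\subseteq\Omega$ such that*

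$$\ell(f)>\ell(e)\iff\ell'(f)>\ell'(e)$$

*for all off-diagonal $f\in E_{\Omega\setminus F}$, provided that at least one of $e,f$ is a comparable pair.*

*(b) There is an order isomorphism $\pi$ of the blocks such that $\ell(e)\in\beta$ if and only if $\ell'(e)\in\pi(\beta)$. It preserves left and right shortness.*

*Proof.* Let $U$ be the domain of a common substitution whose graph contains $e$. Formula (1), applied in both systems, gives (a) for pairs $f$ in $U$. Since every class is dense, $X$ is covered by the domains of finitely many common substitutions with range in $U$. Choose $F$ so that any two points agreeing on $F$ lie in one of these domains. This proves (a).

Say that a condition holds *persistently* if, for every finite $F\subseteq\Omega$, some comparable pair $f\in E_{\Omega\setminus F}$ satisfies it. By (C) we could equally use $\Lambda$ in this definition.

The block of $\ell(e)$ strictly precedes that of $\ell(e')$ exactly when $\ell(e)<\ell(f)\le\ell(e')$ persistently. By (a) this is equivalent to the same statement for $\ell'$. As $\ell$ and $\ell'$ are surjective, we obtain $\pi$.

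The block $\beta$ of $\ell(e)$ fails to be right short exactly when, persistently, $\ell(f)\in\beta$ and $\ell(f)>\ell(e)$. This too transfers to $\ell'$. The left end is treated in the same way. □

A *cut* of $\Omega$ is a final segment $\Omega_{\ge w}$ or $\Omega_{>w}$ with $w$ active, or $\Omega_{\ge\beta}$ or $\Omega_{>\beta}$ with $\beta$ a block. Cuts of $\Lambda$ are defined likewise. By Lemma 3.2,

$$E_{\ge\beta}=E_{\ge\pi(\beta)},\qquad E_{>\beta}=E_{>\pi(\beta)}.\tag{4}$$

Every cut $I$ of $\Omega$ *matches* a final segment $J$ of $\Lambda$, in the sense that $E_I$ and $E_J$ agree on $E_{\Omega\setminus F}$ for some finite $F$. For a cut at an active index $w$ we may take $J=\Lambda_{>\ell'(e)}$, where $e$ is a comparable pair with $\ell(e)=w$.

Fix a point $x\in X$, and let $G$ run through an increasing sequence of finite sets with union $\Lambda$. For a cut $I$ of either order, let $T^G(I)$ be the class of $x$ under $E_I\cap E_G$, viewed as a finite poset.

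**Lemma 3.3.** *(a) For large $G$, all classes of $E_I\cap E_G$ are isomorphic to $T^G(I)$. If $V$ is a clopen set depending only on coordinates in $I$, then for large $G$ they all contain the same number of points of $V$.*

*(b) If $I\supseteq I'$ are cuts of $\Omega$ and $I\setminus I'$ is short, then $T^G(I)\cong D^G\,T^G(I')$ for large $G$, where $D^G\to[P_{I\setminus I'}]$. The same holds for cuts of $\Lambda$, with $Q$ in place of $P$.*

*Proof.* For a cut $I$ of $\Lambda$ the classes are copies of $Q_{G\cap I}$ and everything is clear. So let $I\subseteq\Omega$ match $J$, with associated finite set $F$.

(a) For an equivalent pair $(y,z)$, let $z^*$ be $z$ with its $F$-coordinates reset to $y_F$. Then $(y,z)\in E_I$ if and only if $y,z$ agree on $F\setminus I$ and $(y,z^*)\in E_J$. By (C) there are therefore a finite $G_1\subseteq\Lambda$ and a reflexive relation $\sim$ on $Q_{G_1}$ such that

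$$E_I=\{(y,z)\in E_{J\cup G_1}:\ y_{G_1}\sim z_{G_1}\}.\tag{5}$$

We may assume that $V$ depends only on the coordinates in $G_1$. For $G\supseteq G_1$, formula (5) shows that the class of $y$ under $E_I\cap E_G$, as a poset with its intersection with $V$ marked, depends up to isomorphism only on $y_{G_1}$.

Choose a finite $F_1\subseteq\Omega$ whose coordinates determine those in $G_1$, and let $G$ be so large that $E_{F_1}\subseteq E_G$. Any two values of the $G_1$-coordinates occur at a pair $(y,z)\in E_{F_1}$. Resetting the coordinates in $F_1\setminus I$ to those of $z$ maps the $E_I$-class of $y$ isomorphically onto that of $z$. This map preserves $V$ and keeps each point in its $E_G$-class. Part (a) follows.

(b) By (a) we have such a factorisation, with $D^G$ the projection of $T^G(I)$ to the coordinates in $I\setminus I'$. By inserting finitely many cuts we may assume that $I\setminus I'$ is a single active index $w$ or an interval of antichains. In the first case $D^G=P_w$ as soon as $E_{\{w\}}\subseteq E_G$.

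In the second case let $r$ be the generalised integer of the interval. Then $D^G$ is an antichain, of size $n_G$ say. For finite $F\subseteq I\setminus I'$ and large $G$, the projection is invariant under all changes of $F$-coordinates, so $|P_F|$ divides $n_G$. It remains to show that $n_G$ divides $r$.

Let $M,M'$ be classes of $E_I\cap E_G$ in one $E_I$-class. We claim that their projections are equal or disjoint. Suppose that $y\in M$ and $z\in M'$ satisfy $(y,z)\in E_{I'}$. Given $z'\in M'$, let $y'$ have the $G$-coordinates of $z'$ and the other $\Lambda$-coordinates of $y$. Let $I'$ match $J'$. By (5) for $I'$, the points $y,z$ agree off $J'\cup G$. Hence $y',z'$ agree off $J'\setminus G$, and so $(y',z')\in E_{I'}$, again by (5). Then $y'$ lies in $M$ and has the same projection as $z'$. This proves the claim.

Now choose a finite $F\subseteq\Omega$ with $E_G\subseteq E_F$. A class of $E_I\cap E_F$ is a union of classes of $E_I\cap E_G$. Its projection, which has size $|P_{F\cap(I\setminus I')}|$, is thus partitioned into sets of size $n_G$. So $n_G$ divides $r$, and $n_G\to r$. □

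**Lemma 3.4.** *Let $(I_i)_{i\in\mathbb Z}$ and $(J_i)_{i\in\mathbb Z}$ be decreasing sequences of cuts of $\Omega$ and $\Lambda$. Suppose that the sets $I_i\setminus I_{i+1}$ are short and partition $\beta$, and that the sets $J_i\setminus J_{i+1}$ are short and partition $\pi(\beta)$. Suppose also that, for each $i$ and all large $G$,*

$$|T^G(I_{i+1})|\ \text{ divides }\ |T^G(J_i)|,\qquad |T^G(J_i)|\ \text{ divides }\ |T^G(I_i)|.$$

*Then $P_\beta$ and $Q_{\pi(\beta)}$ are interlaced.*

*Proof.* By Lemma 3.3(a), each of these posets is a right factor of the $E_G$-class of $x$ when $G$ is large. So Lemma 2.1(a) gives finite posets $B_k^G$ with

$$T^G(I_i)\cong B^G_{2i}\,T^G(J_i),\qquad T^G(J_i)\cong B^G_{2i+1}\,T^G(I_{i+1}).$$

By cancellation and Lemma 3.3(b),

$$B^G_{2i}B^G_{2i+1}\to[P_{I_i\setminus I_{i+1}}],\qquad B^G_{2i+1}B^G_{2i+2}\to[Q_{J_i\setminus J_{i+1}}].$$

By Lemma 2.3 and a diagonal argument, every $B_k^G$ converges along one subsequence. The limits give an interlacing. □

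*Proof of Theorem 3.1.* By Lemma 3.3(a), the divisibility in Lemma 3.4 holds if $E_{I_i}\supseteq E_{J_i}\supseteq E_{I_{i+1}}$ for all $i$. We construct cuts with this property. If $\beta$ is short, its two ends suffice, by (4). Otherwise start with $I_0=\Omega_{\ge w}$ for an active $w\in\beta$.

If $\beta$ is right short, take all later terms to be the right ends of $\beta$ and $\pi(\beta)$. If not, recall that $I_0$ matches $\Lambda_{>v_0}$ for some $v_0\in\pi(\beta)$. So $E_{\{v\}}\subseteq E_{I_0}$ for all but finitely many $v>v_0$. By Lemma 1.2, $E_{\ge v}\subseteq E_{I_0}$ for all sufficiently late active $v\in\pi(\beta)$. Choose $J_0=\Lambda_{\ge v}$ accordingly. Continue alternately in the two orders, making the choices cofinal in the two blocks.

If $\beta$ is left short, take all earlier terms to be the left ends. If not, note that $\ell'$ takes finitely many values on the compact off-diagonal part of $E_{\{w\}}$, all in $\pi(\beta)$. By Lemma 1.2, $E_{I_0}\subseteq E_{\ge v}$ for all sufficiently early active $v\in\pi(\beta)$. Again continue alternately, making the choices coinitial. Lemma 3.4 now applies. □

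**Remarks. 1.** Suppose that no letter is an antichain. Then the blocks are Power's intervals and the $B_k$ are finite posets. Finite blocks are interlaced exactly when their products are isomorphic. By cancellation, blocks of order type $\omega$ are interlaced exactly when their initial products have the same set of left factors. For type $\omega^*$ one uses right factors of final products.

These sets of factors are the noncommutative generalised integers. A block of type $\mathbb Z$ carries a pair of them, up to transfer of finite factors across the origin. For chains this is Theorem 5 of [12]. For dense orders the blocks are points, and we recover Theorems 2 and 6 of [12].

**2.** Interlacing is stronger than agreement to every finite length. Let $U=A_1+C_2A_2$ and $U^*=A_1+A_2C_2$. By (3), the word $A_2UUU\cdots$ can be rewritten to begin with any number of letters $U^*$. It is not interlaced with $U^*U^*U^*\cdots$, whose initial products all have odd size.

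## 4. The semigroupoid alone

When $R_P$ does not generate $\tilde R_P$ it may carry less information. We show that any loss is confined to one block, and determine what remains of that block.

Call the first block $\beta$ *initial* if it exists and is left short. Suppose there is an initial block. For active $w\in\beta$ let $Y_w$ be the space of strings $(y_u)_{u<w}$ in which each $y_u$ is isolated in $P_u$. Let $Y_\infty$ be the space of such strings indexed by all of $\beta$. Each of these spaces is finite, possibly empty, or is a Cantor set.

For a nontrivial component $K$ of $P_w$, the *type* of $(w,K)$ is the interlacing class of the word $KP_{\beta\cap\Omega_{>w}}$. (Interlacing is an equivalence relation, by Theorem 3.1.) Let $Y_\tau$ be the topological disjoint union of the spaces $Y_w$, taken over all $(w,K)$ of type $\tau$. The *component data* of $\beta$ are the homeomorphism types of $Y_\infty$ and of each $Y_\tau$.

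**Theorem 4.1.** *Let $P,Q$ be any words. Then $R_P\cong R_Q$ if and only if both of the following hold.*

*(i) Either neither word has an initial block, or both do and these have the same component data.*

*(ii) There is an order isomorphism between the remaining blocks under which corresponding blocks are interlaced.*

*Proof of sufficiency.* By section 1 we may assume that each word is a single initial block. The open set $O=X_P\setminus Y_\infty$ is the disjoint union of the sets $\{y\}\times K\times X_{>w}$ with $y\in Y_w$. We call these *components*. They are the closures of the $\hat R_P$-classes in $O$. By Theorem 3.1, $R_P|O$ is the disjoint union of the products $Y_\tau\times R_\tau$, where $R_\tau$ is the semigroupoid of a fixed word of type $\tau$. On $Y_\infty$ the relation is trivial.

Collapsing the components gives a compact metrisable space $\bar Y_P=Y_\infty\cup\bigsqcup_\tau Y_\tau$. Any homeomorphism $\bar Y_P\to\bar Y_Q$ which respects $Y_\infty$ and the types lifts to an isomorphism. Indeed, the lift is continuous at $Y_\infty$ because the quotient maps are one-to-one there. If $\bigsqcup Y_\tau$ is compact, such a homeomorphism clearly exists.

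Otherwise there are infinitely many active indices, every letter has an isolated point, and every noncompact $Y_\tau$ accumulates at every point of $Y_\infty$. Interlace a component word of $P$ with one of $Q$ of the same type. This shows that, up to strong isomorphism, $P=HS$ and $Q=H'S$ with $H,H'$ short. Thus

$$\bar Y_P=F\sqcup(Y\times\bar Y_S),\qquad \bar Y_Q=F'\sqcup(Y'\times\bar Y_S).$$

Here $Y,Y'$ are the spaces of isolated strings of $H,H'$. The spaces $F,F'$ are compact and involve only finitely many types, which we call *exceptional*. If $S$ contains an infinite interval of antichains, we lengthen $H$ and $H'$ to include it, so that $Y$ and $Y'$ are Cantor sets. There are then two cases.

* (α) $Y$ and $Y'$ are homeomorphic. Identify them, and let $h$ be the identity map of $Y_\infty$.

* (β) They are not, and $S$ has no infinite interval of antichains. Then $Y$ is finite exactly when $\bigsqcup Y_\tau$ has infinitely many topologically isolated points. So $Y$ and $Y'$ are both finite, of different sizes, and every $Y_\tau$ is discrete. For a nonexceptional type, $|Y|\,|Y_\tau(S)|=|Y'|\,|Y_\tau(S)|$, so $Y_\tau$ is empty or infinite. Let $h$ be any homeomorphism $Y_\infty(P)\to Y_\infty(Q)$.

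We extend $h$ over all the infinite discrete $Y_\tau$ at once, by a back-and-forth argument of the kind used by Pełczyński [8]. Enumerate their points on each side. At step $n$ take the first unmatched point, on alternate sides, together with a nearest point $y^*$ of $Y_\infty$. Match it with an unmatched point of the same type within $1/n$ of $h^{\pm1}(y^*)$. The enumerated points accumulate only on $Y_\infty$, so this extension is a homeomorphism.

In case (β) only finite sets remain, and we match them type by type. In case (α) we use the identity for each remaining nonexceptional type.

For each remaining exceptional type we use a homeomorphism $Y_\tau(P)\to Y_\tau(Q)$ which is the identity off a compact set. Its existence is trivial if $Y_\tau$ is compact. If not, then $Y_\tau$ is not discrete, so all sufficiently late $Y_w$ are Cantor sets. Hence $Y\times Y_\tau(S)$ has a compact open subset $L$ containing a Cantor set and all of its topologically isolated points. The spaces $(F\cap Y_\tau)\sqcup L$ and $(F'\cap Y_\tau)\sqcup L$ are then homeomorphic, since each is a Cantor set together with the same finite number of points.

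These maps combine to give the required homeomorphism. □

*Proof of necessity.* Identify the two spaces, the semigroupoids and the generated relations $\hat R$. Let $R^0$ be the set of comparable pairs $e$ for which $\ell(e)$ has finitely many active predecessors. By (1), a comparable pair lies in $R^0$ exactly when it lies on the graph of a substitution $g$ with $c(z,gz')=c(z',gz)$ for all comparable $z,z'$ in its domain. So $R^0$ is the same for both words.

*Case 1: $R^0$ is nonempty.* Both words have initial blocks. The set $O$ of points occurring in $R^0$ is the set of points with a non-isolated coordinate in the initial block $\beta$. The closures of the $\hat R$-classes in $O$ are the components $\{y\}\times K\times X_{>w}$ with $w\in\beta$.

A component carries the word $KP_{>w}$, whose first letter is connected. Its identification with a component for $Q$ is therefore strong. Theorem 3.1 gives (ii), and shows that types are preserved. So the spaces $Y_\tau$ agree.

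The complement of $O$ is the union of the sets $\{y\}\times X_{>\beta}$ with $y\in Y_\infty$. These sets can be recognised intrinsically.

* If $O$ is not closed, then $\beta$ is not short. The sets are then the Hausdorff limits of those sequences of components which leave every compact subset of $O$.

* If $O$ is closed and $O\ne X$, then $\beta$ is short. So $P_{>\beta}$ is empty, or has no first index and has coinitial active indices. The sets are then the maximal closures of $\hat R$-classes in $X\setminus O$.

Hence the cardinality of $Y_\infty$, and with it its homeomorphism type, is the same for both words.

*Case 2: $R^0$ is empty.* Let $\Omega_0$ be the set of indices which precede all active indices. It is the initial block if there is one, and is empty otherwise. The maximal closures of $\hat R$-classes are the fibres over $\prod_{\Omega_0}P_w$, and counting them gives (i).

Restricting to a fibre, we may assume that in both words the active indices are coinitial and there is no first index. If all $\hat R$-classes are dense, then letters without isolated points are coinitial in both words. The isomorphism is then strong and Theorem 3.1 applies. So we may assume that all sufficiently early letters of $P$ have isolated points.

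By Baire's theorem, choose $x$ with coinitially many non-isolated coordinates in both systems. Its $\hat R$-class is its full class in both $\tilde R_P$ and $\tilde R_Q$. Take an early $w$ such that $x_w$ lies in a nontrivial component $K$ of $P_w$, and note that $K\ne P_w$. Let $L$ be the $E_{\ge w}$-class of $x$, and put

$$M=\{y\in L:y_w\in K\},\qquad Z=\overline M.$$

The set $Z$ carries the word $KP_{>w}$. We claim that in the other coordinates it carries a word $K'Q_{>v}$, with $K'$ a nontrivial connected subset of $Q_v$.

Let $v$ be the least value of $\ell'$ on the compact off-diagonal part of $E_{\{w\}}|Z$. Lemma 1.2, applied to $KP_{>w}$, shows that the $\Lambda$-coordinates before $v$ are constant on $M$. The $v$th coordinate takes a connected set $K'$ of at least two values on $M$.

Let $N$ be an $E_{>v}$-class which meets $M$. If $N\not\subseteq M$, then $N$ overlaps the connected module $M$. By Lemma 1.1, every point of $N\setminus M$ is then comparable with all of $M$. Take $z\in N\setminus M$ and $y\in L\setminus M$. Since $y\parallel M$ and all of $L\setminus M$ has this property, we have $z\notin L$. As $L$ is a module, $z$ is comparable with $y$. As $N$ is a module and $y\parallel N\cap M$, this forces $y\in N\setminus M$, which contradicts $y\parallel M$. So $N\subseteq M$, and the claim follows.

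Make this construction for a decreasing coinitial sequence $(w_n)$. The sets $M_n$ increase to the class of $x$, so the $v_n$ are also coinitial. On $Z_n$ we have a strong isomorphism between $K_nP_{>w_n}$ and $K_n'Q_{>v_n}$. The bijections given by Lemma 3.2 are compatible, since they are determined by $\ell$ and $\ell'$. Together they give an order isomorphism $\pi$ of all the blocks. By Theorem 3.1, corresponding blocks are interlaced, except possibly for first blocks.

So let $\beta$ be a first block. Neither $\beta$ nor $\pi(\beta)$ is left short. Use $x$ as the base point, and consider cuts in these blocks other than their left ends. For such a cut, $T^G(I)$ is the same whether it is computed in $X$ or in any $Z_n$ with $n$ large. Each step in the proof of Lemma 3.4 involves only finitely many cuts, and so can be carried out in some $Z_n$. It therefore suffices to find cuts satisfying the hypotheses of that lemma.

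Construct $I_0,J_0,I_1,\dots$ inside one $Z_n$, as in section 3. To continue to the left, let $I=\Omega_{\ge w}$ with $w\in\beta$ active. Let $K$ be a nontrivial component of $P_w$ and put $V=\{y:y_w\in K\}$. The set $E_{\{w\}}|V$ is a compact subset of $\hat R$. So for all sufficiently early active $v$, with $J=\Lambda_{\ge v}$, we have:

* $V$ depends only on coordinates in $J$;
* $E_I|V\subseteq E_J$, by Lemma 1.2 applied to each set $\{y\}\times K\times X_{>w}$.

Now work in $Z_n$, for large $n$ and then large $G$. By Lemma 3.3(a), all classes of $E_I\cap E_G$ contain the same number $a>0$ of points of $V$, and all classes of $E_J\cap E_G$ contain the same number $b$. Since $E_I|V\subseteq E_J$, the number $a$ divides $b$. Counting the points of $V$ in an $E_G$-class gives

$$\frac{a}{|T^G(I)|}=\frac{b}{|T^G(J)|}.$$

Hence $|T^G(I)|$ divides $|T^G(J)|$. The same argument applies with $\Omega$ and $\Lambda$ exchanged, since Lemma 3.3(a) holds for cuts of either order. We can therefore choose cuts alternately and coinitially, and Lemma 3.4 completes the proof. □

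**Remark.** The initial block does need separate treatment. Let $P$ be indexed by $\omega$ with every letter equal to $A_2+C_2$, and let $Q=(A_3+C_2)P$. For both words $Y_\infty$ is a Cantor set, and the only nonempty $Y_\tau$ is countably infinite and discrete, with the same $\tau$. So $R_P\cong R_Q$. However, $\tilde R_P$ and $\tilde R_Q$ have generalised integers $2^\infty$ and $5\cdot2^\infty$.

## 5. Applications to operator algebras

For finite $F\subseteq\Omega$, the matrix units $e_{pq}$ with $p\le q$ in $P_F$ span a triangular subalgebra of $\bigotimes_{w\in F}M_{|P_w|}$. The closed union of these algebras in the infinite tensor product is a triangular AF algebra $\mathcal A(P)$, whose spectrum is $R_P$.

For connected letters, $\mathcal A(P)$ is Power's lexicographic product of the digraph algebras of the $P_w$ [12, 13]. For disconnected letters it differs in general from his algebraic product, because we use the full matrix algebra of each letter rather than the C\*-algebra which its digraph algebra generates.

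**Theorem 5.1.** *The algebras $\mathcal A(P)$ and $\mathcal A(Q)$ are isometrically isomorphic if and only if conditions (i) and (ii) of Theorem 4.1 hold. For connected letters, this happens if and only if there is an order isomorphism of the blocks under which corresponding blocks are interlaced.*

*Proof.* Two triangular AF algebras are isometrically isomorphic if and only if their spectra are isomorphic as topological binary relations [11, Theorem 7.5]. Apply Theorems 4.1 and 3.1. □

For many letters no regrouping at all is possible.

**Corollary 5.2.** *Suppose that all letters of $P$ and $Q$ are connected, irreducible and not chains. Then $\mathcal A(P)$ and $\mathcal A(Q)$ are isometrically isomorphic if and only if there is an order isomorphism $\sigma:\Omega\to\Lambda$ with $P_w\cong Q_{\sigma(w)}$ for all $w$.*

*Proof.* No move applies to a product of such letters. So in any interlacing the $B_k$ are consecutive subwords of both blocks, and the two blocks are the same word. □

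Thus the conclusion of [12, Theorem 8] for the rationals holds, for these letters, over every countable linear order.
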